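\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{recollection}[thm]{Recollection}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pf}{\mathcal{P}}
\newcommand{\TSMMC}{\mathsf{TractSMMC}}
\newcommand{\PrSM}{\mathcal{P}\mathsf{r}\mathcal{SM}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\loc}{[\mathrm{weq}^{-1}]}
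\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\HAlg}{HAlg}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Equivalence of two approaches to homotopy algebras]{On the equivalence of Leinster's and Lurie's approaches to homotopy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leinster extended Segal's method of $\Gamma$-spaces from cartesian products to arbitrary tensor products. We prove that, in every tractable symmetric monoidal model category, his homotopy algebras over an operad in sets present Lurie's $\infty$-category of algebras. More generally, for an enriched operad with cofibrant components, they have the homotopy theory of algebras over a $\Sigma$-cofibrant resolution. Nothing is assumed about the actions of the symmetric groups. In particular, every $E_\infty$-algebra over any commutative ring is equivalent to a partial commutative algebra in the sense of Kriz and May. We also rectify Bacard's Segal enriched categories.
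\end{abstract}

\maketitle

\section*{Introduction}

There are two classical ways to weaken an algebraic structure up to homotopy. One can resolve the governing operad, which leads to $A_\infty$-, $E_\infty$- and $L_\infty$-algebras, and eventually to Lurie's algebra objects \cite{HA}. Or one can follow Segal \cite{Seg74}: keep the operad, and replace the powers $X^n$ by objects $X(n)$ that are only weakly equivalent to them. The second way is economical, because all of its diagrams commute strictly.

Segal's definition uses the projections of a cartesian product. Leinster \cite{Lei00} rephrased it in terms of weak equivalences
\[
X(m+n)\longrightarrow X(m)\otimes X(n),
\]
and so obtained a notion of \textit{homotopy algebra} for any operad and any tensor product. Such structures appear when a product is defined only in general position, as for algebraic cycles \cite{KM95} or chains on a manifold \cite{McC06}. Their many-object version is Bacard's notion of Segal enriched category \cite{Bac10}, and they underlie the enriched quasicategories of Lowen and Mertens \cite{LM23}.

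It has remained open whether Leinster's definition gives the correct homotopy theory. For spaces with the cartesian product, results of this kind are classical \cite{Seg74,Bad02,Ber07}. For other tensor products, the comparisons that we know of go in one direction. Leinster extracts an $A_\infty$-algebra from a homotopy semigroup in chain complexes. Kriz and May \cite{KM95} and Wilson \cite{Wil10} extract an $E_\infty$-algebra from a \textit{partial} commutative algebra, which is the case where $X(n)$ is a subobject of $X(1)^{\otimes n}$. These constructions do not tell us whether every coherent algebra arises, or whether the mapping spaces agree.

This paper settles the comparison. Let $\M$ be a tractable symmetric monoidal model category, with underlying symmetric monoidal $\infty$-category $\M_\infty$. Write $\HAlg_O(\M)$ for the category of Leinster's homotopy $O$-algebras in the cofibrant objects of $\M$.

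\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
For every colored operad $O$ in sets, there is an equivalence of $\infty$-categories
\[
\HAlg_O(\M)\loc\simeq\Alg_O(\M_\infty),
\]
natural in $\M$.
\end{introthm}

Leinster also considers enriched operads, such as the Lie operad. For these we prove the following point-set statement, on which Theorem \ref{thm:A} rests.

\begin{introthm}[Theorem \ref{thm:enriched}]\label{thm:B}
Let $O$ be a colored operad in $\M$ with cofibrant components, and let $P\to O$ be a $\Sigma$-cofibrant resolution. The functors
\[
\Alg_P(\M_\cof)\longrightarrow\HAlg_P(\M)\longleftarrow\HAlg_O(\M)
\]
become equivalences after localization. Moreover, every homotopy $O$-algebra is naturally weakly equivalent to a partial $O$-algebra.
\end{introthm}

Thus homotopy commutative monoids in chain complexes model $E_\infty$-algebras over every commutative ring, although strictly commutative algebras fail to do so over $\mathbb{Z}$ and $\mathbb{F}_p$. Every $E_\infty$-algebra can be given a strictly commutative and associative product, provided that we define the product only on a quasi-isomorphic subcomplex of each tensor power. For the cochains of a space, a product of this type was found by Karoubi \cite{Kar09}. Over a field of characteristic zero, Theorem \ref{thm:B} identifies the homotopy theory of Leinster's homotopy Lie algebras with that of $L_\infty$-algebras.

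The difficulty is that the maps $X(m+n)\to X(m)\otimes X(n)$ form a strictly cocommutative comultiplication. Homotopy algebras are therefore partly coalgebraic, and the usual arguments with transferred model structures do not apply to them. It is not even evident that their homotopy theory is invariant under Quillen equivalences. See \cite{PRY26} for the ways in which strict coalgebras depend on the model.

Our strategy is taken from Arakawa's comparison of two models of enriched $\infty$-operads \cite{Ara26b}. He de-localizes the free presentably symmetric monoidal $\infty$-category on an object to a model category, and studies left Quillen functors out of it. The main theorem of \cite{Ara26a} then lets a comparison that is natural in model categories descend to $\infty$-categories. We do the same with the free model category on an \textit{$O$-algebra}, namely the category of right $O$-modules. A homotopy algebra is a weakly monoidal left Quillen functor out of this category, so all the resolutions we need can be built once, in the universal example. This proves Theorem \ref{thm:B} and Quillen invariance. By \cite{Ara26a}, Theorem \ref{thm:A} can then be checked in a simplicial model.

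We use two further ideas from the literature. The cell induction in Section \ref{sec:sigma} is that of Schwede--Shipley \cite{SS03} and White--Yau \cite{WY19}. In Section \ref{sec:general} we use diagrams indexed by finite sets and injections, which are known to strictify $E_\infty$-structures \cite{SaSch12,RS17}, together with the description of their convolution product by disjoint supports due to Sagave--Schwede \cite{SaSw21}. The main new step is Theorem \ref{thm:invariance}, which says that homotopy algebras, unlike strict ones, are invariant under all weak equivalences between operads with cofibrant components.

\subsection*{Organization of the paper}

Section \ref{sec:statement} defines the two models and states the results. Section \ref{sec:review} collects the facts that we quote, and Section \ref{sec:modules} treats right modules. Section \ref{sec:sigma} strictifies homotopy algebras over $\Sigma$-cofibrant operads, and Section \ref{sec:general} deals with arbitrary operads. The main theorems are proved in Section \ref{sec:proof}. Appendix \ref{sec:segal} adapts the argument to Leinster's non-symmetric homotopy monoids and to Segal enriched categories.

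\subsection*{Notation and convention}

\begin{itemize}
\item Symmetric monoidal model categories are complete and cocomplete, and have a cofibrant unit. We write $f\pp g$ for the pushout-product and $\M_\cof$ for the subcategory of cofibrant objects.
\item A model category is \textbf{tractable} if it is combinatorial, with generating cofibrations and generating trivial cofibrations that have cofibrant domains. We always use such generators. The tractable symmetric monoidal model categories and the strong symmetric monoidal left Quillen functors form a category $\TSMMC$. The letter $\M$ denotes one of its objects.
\item A \textbf{model category under $\M$} is a symmetric monoidal model category $\N$, not necessarily tractable, with a strong symmetric monoidal left Quillen functor $\M\to\N$. We omit this functor from the notation.
\item Operads are symmetric and have a fixed set $C$ of colors. A \textbf{colored set} is a finite set $S$ with a map to $C$. An element of $S$ also stands for its color, and a color also stands for a colored singleton. The components of an operad are written $O(S;c)$. For a family $A=(A_c)_{c\in C}$ we put $A^{\otimes S}=\bigotimes_{s\in S}A_s$.
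\item A functor of relative categories is a \textbf{homotopy equivalence} if it has an inverse up to zigzags of natural weak equivalences, where both functors preserve weak equivalences. It then induces an equivalence of $\infty$-categorical localizations.
\end{itemize}

\section{Stating the main result}\label{sec:statement}

An operad $O$ in $\M$ is \textbf{locally cofibrant} if every $O(S;c)$ is cofibrant in $\M$. It is \textbf{$\Sigma$-cofibrant} if every $O(S;c)$ is projectively cofibrant as an $\Aut(S)$-object. An operad in sets gives a locally cofibrant operad in $\M$, by taking coproducts of copies of the unit.

\subsection{Leinster's model}

The \textbf{envelope} $\Env(O)$ is the symmetric monoidal $\M$-enriched category whose objects are the colored sets, whose tensor product is disjoint union, and whose hom-objects are
\[
\Env(O)(S,T)=\coprod_{f\colon S\to T}\ \bigotimes_{t\in T}O(f^{-1}(t);t).
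\]
Here $f$ ranges over all maps of underlying sets.

\begin{defn}[\cite{Lei00}]
Let $O$ be locally cofibrant, and let $\N$ be a model category under $\M$. A \textbf{colax $O$-algebra} in $\N$ is a colax symmetric monoidal $\M$-functor $X\colon\Env(O)\to\N$. It thus has $\M$-natural maps
\[
\delta\colon X(S\sqcup T)\to X(S)\otimes X(T),\qquad\varepsilon\colon X(\emptyset)\to\one,
\]
which are coassociative, cocommutative and counital. Morphisms are the $\M$-natural transformations compatible with $\delta$ and $\varepsilon$.

We call $X$ a \textbf{homotopy $O$-algebra} if every $X(S)$ is cofibrant and the maps $\delta$ and $\varepsilon$ are weak equivalences. These form a relative category $\HAlg_O(\N)$, with objectwise weak equivalences. A homotopy algebra is \textbf{partial} if $\varepsilon$ is invertible and every map $X(S)\to\bigotimes_{s\in S}X(s)$ is a cofibration.
\end{defn}

A morphism of homotopy algebras is a weak equivalence as soon as it is one on singletons. An ordinary $O$-algebra $A$ gives a colax algebra $A^{\otimes\bullet}\colon S\mapsto A^{\otimes S}$. This identifies ordinary algebras with the colax algebras whose $\delta$ and $\varepsilon$ are invertible, which we call \textbf{strict}. In particular, the category $\Alg_O(\N_\cof)$ of algebras with cofibrant underlying objects is a full subcategory of $\HAlg_O(\N)$. A map of operads $P\to O$ induces a restriction functor $\res$ on colax algebras.

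\begin{example}
For the commutative operad, $\Env(O)$ is the category of finite sets. If the tensor product of $\N$ is cartesian, homotopy algebras are Segal's special $\Gamma$-objects. If $\N$ consists of chain complexes, a partial algebra is a complex $X(1)$ with quasi-isomorphic $\Sigma_n$-stable subcomplexes $X(n)\subset X(1)^{\otimes n}$ on which a commutative, associative and unital product is defined. This is a partial commutative algebra in the sense of \cite{KM95,Wil10}.
\end{example}

\begin{rem}\label{rem:L}
By the naturality of $\delta$, a morphism $X\to A^{\otimes\bullet}$ amounts to maps $\chi_c\colon X(c)\to A_c$ such that the two composites
\[
O(S;c)\otimes X(S)\to X(c)\to A_c,\qquad O(S;c)\otimes X(S)\to O(S;c)\otimes A^{\otimes S}\to A_c
\]
agree for all $S$ and $c$. Hence the inclusion of strict algebras into colax algebras has a left adjoint $L$, given by a coequalizer of free algebras.
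\end{rem}

\subsection{Lurie's model}

Let $O$ be an operad in sets. Its envelope can then be taken to be an ordinary symmetric monoidal category. For every symmetric monoidal $\infty$-category $\mathcal{C}$, Lurie's $\infty$-category $\Alg_O(\mathcal{C})$ is equivalent to the $\infty$-category $\Fun^\otimes(\Env(O),\mathcal{C})$ of symmetric monoidal functors \cite[Proposition 2.2.4.9]{HA}.

\begin{construction}
A homotopy $O$-algebra in $\M$ is a lax symmetric monoidal functor $\Env(O)^\op\to\M_\cof^\op$. Composing it with the symmetric monoidal localization $\M_\cof^\op\to\M_\infty^\op$ makes its structure maps invertible. Passing to opposites again, we get a functor
\[
\Lambda_\M\colon\HAlg_O(\M)\loc\longrightarrow\Fun^\otimes(\Env(O),\M_\infty)\simeq\Alg_O(\M_\infty).
\]
It is natural in $\M\in\TSMMC$, because the localization is.
\end{construction}

\subsection{Main result}

\begin{thm}\label{thm:main}
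For every operad $O$ in sets and every $\M\in\TSMMC$, the functor $\Lambda_\M$ is an equivalence.
\end{thm}

\begin{thm}\label{thm:enriched}
Let $P\to O$ be a weak equivalence of operads in $\M$, where $P$ is $\Sigma$-cofibrant and $O$ is locally cofibrant. For every model category $\N$ under $\M$, the functors
\[
\Alg_P(\N_\cof)\hookrightarrow\HAlg_P(\N)\xleftarrow{\ \res\ }\HAlg_O(\N)
\]
are homotopy equivalences. Every homotopy $O$-algebra in $\N$ is connected to a partial one by a natural zigzag of weak equivalences.
\end{thm}

\begin{rem}
Such a $P$ always exists. A cofibrant replacement $E$ of the commutative operad is $\Sigma$-cofibrant \cite{Spi01}, and we may take $P(S;c)=O(S;c)\otimes E(S)$.

The freedom to choose $\N$ covers Leinster's original setting of complexes and chain homotopy equivalences. Take for $\M$ the projective and for $\N$ the Hurewicz model structure on chain complexes. In the latter, every complex is cofibrant.
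\end{rem}

\section{Review on cellular algebras and localization}\label{sec:review}

This section lists the known results on which the proofs depend. We begin with three tools for cell inductions.

\begin{recollection}\label{rec:free}
Let $G$ be a finite group. In a symmetric monoidal model category, a \textbf{free $G$-cofibration} is a retract of a transfinite composite of pushouts of maps $G\cdot j$, where $j$ is a cofibration between cofibrant objects. A $G$-object $Z$ is \textbf{$G$-free} if $\emptyset\to Z$ is a free $G$-cofibration. In the tractable case, these are the projective cofibrations and the projectively cofibrant objects. Induction over cells gives the following facts.
\begin{enumerate}
\item Free cofibrations are preserved by left Quillen functors, by restriction to a subgroup, and by taking orbits under a normal subgroup.
\item Let $Z$ be $G$-free, and let $g$ be a $G$-map whose underlying map is a cofibration between cofibrant objects. Then $Z\otimes g$ is a free $G$-cofibration between $G$-free objects. Indeed, $(G\cdot j)\pp g\cong G\cdot(j\pp g)$.
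\item If $Z$ is $G$-free, then $Z/G$ is cofibrant and computes the homotopy orbits.
\end{enumerate}
\end{recollection}

\begin{recollection}\label{rec:env}
Let $O$ be an operad in a cocomplete symmetric monoidal category whose tensor product preserves colimits in each variable. Let $J$ be a class of maps. An $O$-algebra is \textbf{$J$-cellular} if it is obtained from the initial algebra by a transfinite sequence of cell attachments. A cell attachment is a pushout along the free algebra map on some $f\in J$, placed in a single color $d$.

Every $O$-algebra $A$ has an \textbf{enveloping operad} $O_A$, with the following properties \cite[\S5]{PS18}, \cite[\S\S4--5]{WY18}.
\begin{enumerate}
\item We have $O_A(\emptyset;c)=A_c$. If $A$ is initial, then $O_A=O$.
\item The functors $A\mapsto O_A(S;c)$ preserve filtered colimits.
\item Let $A\to A'$ attach the cell $f$ in color $d$. Then $O_A(S;c)\to O_{A'}(S;c)$ is the composite of a sequence of $\Aut(S)$-maps, the $n$th of which ($n\geq1$) is a pushout of
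\[
O_A(S\sqcup nd;c)\otimes_{\Sigma_n}f^{\pp n}.
\]
Here $nd$ consists of $n$ elements of color $d$.
\end{enumerate}
\end{recollection}

\begin{recollection}\label{rec:semi}
Let $P$ be a $\Sigma$-cofibrant operad in $\M$. Then $\Alg_P(\M)$ has a semi-model structure whose weak equivalences and fibrations are those of the underlying objects, and its cofibrant algebras have cofibrant underlying objects \cite{Spi01}, \cite[Theorem 6.3.1]{WY18}. By functorial cofibrant replacement, the cofibrant algebras, $\Alg_P(\M_\cof)$ and $\Alg_P(\M)$ all have the same localization. As for model categories, Quillen adjunctions and Quillen equivalences induce adjunctions and equivalences between localizations. See \cite{Bar10} and \cite[Appendix A]{Ara26a} for semi-model categories.
\end{recollection}

We also need the de-localization theorem. Let $\PrSM$ be the $\infty$-category of presentably symmetric monoidal $\infty$-categories. We call $\M$ \textbf{simplicial} if it is a model category under simplicial sets.

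\begin{thm}[Arakawa, Nikolaus--Sagave]\label{thm:deloc}\hfill
\begin{enumerate}
\item The functor $(-)_\infty\colon\TSMMC\to\PrSM$ is a localization at the Quillen equivalences \cite[Theorem 6.2]{Ara26a}.
\item Every object of $\PrSM$ is equivalent to $\M_\infty$ for a simplicial $\M\in\TSMMC$ \cite{NS17}, \cite{Ara26a}.
\end{enumerate}
\end{thm}

\section{Right modules from model-categorical viewpoint}\label{sec:modules}

In this section we turn homotopy algebras into functors that can be composed. Fix a locally cofibrant operad $O$ in $\M$ and a model category $\N$ under $\M$.

Let $\RMod_O$ be the category of $\M$-enriched presheaves on $\Env(O)$, with the Day convolution product $\circledast$. This is the category of right $O$-modules \cite{Fre09}. The Yoneda embedding $y_O$ is strong symmetric monoidal. Hence $y_O=U_O^{\circledast\bullet}$ for a strict $O$-algebra $U_O$ in $\RMod_O$, whose component of color $c$ is $O(-;c)$.

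Since the hom-objects of $\Env(O)$ are cofibrant, $\RMod_O$ has a projective model structure. It is generated by the maps $i\otimes y_O(S)$, where $i$ is a generating cofibration or generating trivial cofibration of $\M$. The isomorphisms $y_O(S)\circledast y_O(T)\cong y_O(S\sqcup T)$ give the pushout-product axiom. So $\RMod_O$ is a tractable model category under $\M$.

A colax $O$-algebra $X$ in $\N$ extends along $y_O$ to the functor
\[
\widehat{X}\colon\RMod_O\to\N,\qquad\widehat{X}(Q)=\int^{S}Q(S)\otimes X(S),
\]
which preserves colimits and tensors with $\M$. It is colax symmetric monoidal by means of $\varepsilon$ and
\begin{equation}\label{eq:colax}
\widehat{X}(Q\circledast Q')\cong\int^{S,T}Q(S)\otimes Q'(T)\otimes X(S\sqcup T)\xrightarrow{\ \delta\ }\widehat{X}(Q)\otimes\widehat{X}(Q').
\end{equation}
These properties determine the extension up to unique isomorphism. If $X$ is strict, then $\widehat{X}$ is strong symmetric monoidal.

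\begin{prop}\label{prop:compose}
Let $O'$ be another locally cofibrant operad. The assignment $(X,Y)\mapsto\widehat{X}\circ Y$ defines a functor
\[
\HAlg_O(\N)\times\HAlg_{O'}(\RMod_O)\to\HAlg_{O'}(\N)
\]
that preserves weak equivalences in both variables. If $X$ is strict and $Y$ is strict (resp.\ partial), then $\widehat{X}\circ Y$ is strict (resp.\ partial).
\end{prop}

\begin{lem}\label{lem:hat}
Let $X$ be a homotopy $O$-algebra in $\N$. Then $\widehat{X}$ is left Quillen, and \eqref{eq:colax} is a weak equivalence for cofibrant $Q$ and $Q'$. A weak equivalence $X\to X'$ induces a weak equivalence $\widehat{X}(Q)\to\widehat{X'}(Q)$ for cofibrant $Q$.
\end{lem}

\begin{proof}
We have $\widehat{X}(i\otimes y_O(S))=i\otimes X(S)$, and $X(S)$ is cofibrant. Hence $\widehat{X}$ is left Quillen.

Call an object \textit{basic} if it has the form $K\otimes y_O(S)$ with $K$ cofibrant. The domains and codomains of the generating cofibrations are basic. Therefore a natural transformation between left Quillen functors on $\RMod_O$ that is a weak equivalence on basic objects is a weak equivalence on all cofibrant objects, by induction over cells. This proves the last claim.

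On a pair of basic objects, \eqref{eq:colax} is the weak equivalence $K\otimes K'\otimes\delta$. Both sides are left Quillen in either variable when the other is cofibrant. So we can apply the same observation to one variable at a time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compose}]
The values of $\widehat{X}\circ Y$ are cofibrant. Its structure maps are obtained by applying $\widehat{X}$ to those of $Y$ and then composing with those of $\widehat{X}$. All the claims now follow from Lemma \ref{lem:hat}.
\end{proof}

\section{Closer look at $\Sigma$-cofibrant operads}\label{sec:sigma}

Here we show that homotopy algebras over a $\Sigma$-cofibrant operad can be strictified.

\begin{thm}\label{thm:strict}
Let $P$ be a $\Sigma$-cofibrant operad in $\M$, and let $\N$ be a model category under $\M$. The inclusion $\Alg_P(\N_\cof)\hookrightarrow\HAlg_P(\N)$ is a homotopy equivalence.
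\end{thm}

The proof is a cell induction, which we carry out in a category that glues $\RMod_P$ to $\N$.

\begin{construction}\label{const:glue}
Fix $X\in\HAlg_P(\N)$. Let $\G$ be the category of triples $(Q,V,\xi)$, where $Q\in\RMod_P$, $V\in\N$ and $\xi\colon\widehat{X}(Q)\to V$. Colimits in $\G$ are computed in the two components. The tensor product of $(Q,V,\xi)$ and $(Q',V',\xi')$ has components $Q\circledast Q'$ and $V\otimes V'$, and its structure map is \eqref{eq:colax} followed by $\xi\otimes\xi'$. This is a symmetric monoidal structure that preserves colimits in each variable. We regard $P$ as an operad in $\G$ through the strong symmetric monoidal functor
\[
\M\to\G,\qquad K\mapsto(K\otimes y_P(\emptyset),\,K\otimes\one,\,K\otimes\varepsilon).
\]
By Remark \ref{rem:L}, a $P$-algebra in $\G$ consists of a $P$-algebra $R$ in $\RMod_P$, a $P$-algebra $A$ in $\N$, and a morphism of colax algebras $\widehat{X}\circ R^{\circledast\bullet}\to A^{\otimes\bullet}$.

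The projection $\G\to\RMod_P$ has the left adjoint $\lambda(Q)=(Q,\widehat{X}(Q),\mathrm{id})$. Let $J$ be the set of images under $\lambda$ of the generating cofibrations.
\end{construction}

We call $(Q,V,\xi)$ \textbf{good} if $Q$ and $V$ are cofibrant and $\xi$ is a weak equivalence. Cofibrations, free cofibrations and free objects in $\G$ are defined componentwise.

\begin{lem}\label{lem:good}
The underlying objects of a $J$-cellular $P$-algebra in $\G$ are good.
\end{lem}

\begin{proof}
The images in $\G$ of cofibrant objects of $\M$ are good. By Lemma \ref{lem:hat}, good objects are closed under tensor products. Since $\widehat{X}$ is left Quillen, they are also closed under pushouts along cofibrations and under transfinite composites of cofibrations. By Recollection \ref{rec:free}(1) and (3), the orbit object of a good $\Sigma_n$-free object is good. Each $f\in J$ is a cofibration between good objects. By induction on $n$, the same is true of $f^{\pp n}$.

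We claim that for every $J$-cellular algebra $B$, all the objects $P_B(S;c)$ are good and $\Aut(S)$-free. The lemma is the case $S=\emptyset$. For the initial algebra, the claim holds because $P$ is $\Sigma$-cofibrant.

Suppose that the claim holds for $B$, and let $B\to B'$ attach $f$ in color $d$. By Recollection \ref{rec:free}, the map $P_B(S\sqcup nd;c)\otimes f^{\pp n}$ is a free $(\Aut(S)\times\Sigma_n)$-cofibration between good free objects. Its quotient by $\Sigma_n$ is therefore a free $\Aut(S)$-cofibration between good objects. Recollection \ref{rec:env}(3) now shows that $P_B(S;c)\to P_{B'}(S;c)$ is a free $\Aut(S)$-cofibration with good target. The limit stages follow from this and Recollection \ref{rec:env}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
By the small object argument, there is a trivial fibration $R\to U_P$ of $P$-algebras in $\RMod_P$ such that $R$ is cellular for the generating cofibrations. We fix it independently of $X$, and define
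\[
\St(X)=L(\widehat{X}\circ R^{\circledast\bullet}),
\]
with $L$ as in Remark \ref{rem:L}. We obtain a natural zigzag of colax algebras
\begin{equation}\label{eq:zigzag}
X\cong\widehat{X}\circ y_P\longleftarrow\widehat{X}\circ R^{\circledast\bullet}\xrightarrow{\ \chi\ }\St(X)^{\otimes\bullet},
\end{equation}
where $\chi$ is the unit of the adjunction.

By the description of algebras in Construction \ref{const:glue}, the projection $\Alg_P(\G)\to\Alg_P(\RMod_P)$ has a left adjoint, which sends $R$ to $(R,\St(X),\chi)$. Comparing right adjoints, we see that it sends the free algebra on $Q$ to the free algebra on $\lambda(Q)$. Thus $(R,\St(X),\chi)$ is $J$-cellular.

By Lemma \ref{lem:good}, the algebras $R$ and $\St(X)$ have cofibrant underlying objects, and $\chi$ is a weak equivalence on singletons. Together with Proposition \ref{prop:compose}, this shows that \eqref{eq:zigzag} consists of weak equivalences between homotopy algebras. In particular, $\St$ preserves weak equivalences. If $X$ is strict, all three terms of \eqref{eq:zigzag} are strict. Hence $\St$ is a homotopy inverse of the inclusion.
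\end{proof}

\section{Closer look at arbitrary operads}\label{sec:general}

We now drop the hypothesis on the symmetric group actions.

\begin{thm}\label{thm:invariance}
Let $\varphi\colon P\to O$ be a weak equivalence of locally cofibrant operads in $\M$, and let $\N$ be a model category under $\M$. Then $\res\colon\HAlg_O(\N)\to\HAlg_P(\N)$ is a homotopy equivalence. It has a homotopy inverse that sends strict $P$-algebras to partial $O$-algebras.
\end{thm}

We would like to resolve $O$, viewed as an $O$-algebra in right $P$-modules, by an $O$-algebra whose underlying right modules are cofibrant. For strict algebras this is impossible in general. We will show that it can always be done with a partial algebra.

Until the proof of Theorem \ref{thm:invariance}, let $\mathbf{E}$ be a tractable model category under $\M$. Let $\I$ be the category of finite sets and injections. We give $\mathbf{E}^\I$ the Day convolution product $\boxtimes$ for disjoint union. Explicitly,
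\begin{equation}\label{eq:box}
(B_1\boxtimes\cdots\boxtimes B_n)(T)=\colim_{(T_1,\dots,T_n)}B_1(T_1)\otimes\cdots\otimes B_n(T_n),
\end{equation}
where the colimit runs over the poset of pairwise disjoint subsets $T_1,\dots,T_n\subset T$. For a finite set $m$ and $V\in\mathbf{E}$, put $F_mV=\I(m,-)\cdot V$. The functor $\const=F_\emptyset$ is strong symmetric monoidal, so we can speak of $O$-algebras in $\mathbf{E}^\I$.

Fix a countably infinite set $\omega$, and let $\Pf$ be the poset of its finite subsets.

\begin{construction}\label{const:omega}
For $B\in\mathbf{E}^\I$, put $\ev_\omega(B)=\colim_{T\in\Pf}B(T)$. The inclusions $T_i\subset T$ in \eqref{eq:box} give maps $(B\boxtimes B')(T)\to B(T)\otimes B'(T)$. They make evaluation at $T$ colax symmetric monoidal, naturally in $T$. Since $\Pf$ is filtered, $\ev_\omega$ is a colax symmetric monoidal $\M$-functor as well. The composite $\ev_\omega\circ\const$ is the identity.

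Consequently, an $O$-algebra $R$ in $\mathbf{E}^\I$ determines a colax $O$-algebra
\[
Y_R=\ev_\omega\circ R^{\boxtimes\bullet}
\]
in $\mathbf{E}$. A map of algebras $R\to\const A$ induces a morphism $Y_R\to A^{\otimes\bullet}$.
\end{construction}

A \textbf{positive cell} is a map $F_m(i)$, where $m\neq\emptyset$ and $i$ is a generating cofibration of $\mathbf{E}$. A \textbf{positive resolution} of an $O$-algebra $A$ in $\mathbf{E}$ is a map $R\to\const A$ of $O$-algebras such that $R$ is cellular for the positive cells, and $R_c(m)\to A_c$ is a trivial fibration for all $c$ and all $m\neq\emptyset$. The second condition says that the map has the right lifting property for positive cells. So positive resolutions exist, by the small object argument.

\begin{prop}\label{prop:resolve}
Let $O$ be locally cofibrant, and let $R\to\const A$ be a positive resolution of an $O$-algebra $A$ in $\mathbf{E}$. Then $Y_R$ is a partial $O$-algebra, and $Y_R(c)\to A_c$ is a weak equivalence for every color $c$.
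\end{prop}

The proof takes two lemmas. We say that a map in $\mathbf{E}^\I$ is a \textbf{flat cofibration} if its restriction to $\Pf$ is a projective cofibration. An object $B$ is \textbf{flat} if $\emptyset\to B$ is a flat cofibration.

\begin{lem}\label{lem:flat}
Let $O$ be locally cofibrant, and let $R$ be an $O$-algebra in $\mathbf{E}^\I$ that is cellular for the positive cells. Then every $R_c$ is flat.
\end{lem}

\begin{proof}
We show by induction over the cells that all the objects $O_R(S;c)$ are flat. For the initial algebra they are constant and objectwise cofibrant. Hence they are flat, since $\Pf$ has a least element. By Recollection \ref{rec:env}, it remains to prove the following assertion: if $Z$ is a flat object with any action of $\Sigma_n$, and $F_m(i)$ is a positive cell, then
\[
g=Z\boxtimes_{\Sigma_n}F_m(i)^{\pp n}
\]
is a flat cofibration.

Put $k=\{1,\dots,n\}\times m$, so that $F_m(i)^{\pp n}=F_k(i^{\pp n})$. For $V\in\mathbf{E}$ we have
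\[
(Z\boxtimes F_kV)(T)=\coprod_{u\colon k\hookrightarrow T}Z(T\setminus u(k))\otimes V.
\]
For an injection $u\colon k\to\omega$, let $Z_u$ be the diagram on $\Pf$ whose value at $T$ is $Z(T\setminus u(k))$ if $u(k)\subset T$, and is initial otherwise. The formula says that the restriction of $Z\boxtimes F_kV$ to $\Pf$ is $\coprod_uZ_u\otimes V$. Because $m$ is nonempty, $\Sigma_n$ permutes the injections $u$ freely. The restriction of $g$ to $\Pf$ is therefore the coproduct of the maps $Z_u\otimes i^{\pp n}$, where $u$ runs over representatives of the orbits.

The finite subsets that contain $u(k)$ form an upward closed subposet of $\Pf$, and $Z_u$ is left Kan extended from it. A bijection $\omega\setminus u(k)\cong\omega$ identifies this subposet with $\Pf$, and identifies the restriction of $Z_u$ with that of $Z$. Hence $Z_u$ is projectively cofibrant, and $Z_u\otimes i^{\pp n}$ is a projective cofibration.
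\end{proof}

\begin{lem}\label{lem:disjoint}
Let $B_1,\dots,B_n\in\mathbf{E}^\I$ be flat, and suppose that they send injections between nonempty sets to weak equivalences. Then
\[
\ev_\omega(B_1\boxtimes\cdots\boxtimes B_n)\to\ev_\omega(B_1)\otimes\cdots\otimes\ev_\omega(B_n)
\]
is a trivial cofibration between cofibrant objects. Moreover, $B_1(T)\to\ev_\omega(B_1)$ is a weak equivalence for every nonempty $T\in\Pf$.
\end{lem}

\begin{proof}
The diagram $Z(T_1,\dots,T_n)=\bigotimes_jB_j(T_j)$ on $\Pf^n$ is an external tensor product of projectively cofibrant diagrams. So it is projectively cofibrant, which means that its latching maps are cofibrations. Let $\mathcal{D}\subset\Pf^n$ be the subposet of pairwise disjoint tuples. By \eqref{eq:box}, the map in question is
\[
\colim_{\mathcal{D}}Z\to\colim_{\Pf^n}Z.
\]
Since $\mathcal{D}$ is downward closed, $Z|_{\mathcal{D}}$ is projectively cofibrant, and the map is a transfinite composite of pushouts of latching maps. Thus it is a cofibration between cofibrant objects, and both colimits are homotopy colimits.

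Let $\mathcal{K}$ be either $\mathcal{D}$ or $\Pf^n$, and let $\mathcal{K}^+\subset\mathcal{K}$ consist of the tuples of nonempty sets. We claim that for every $x\in\mathcal{K}$, the poset $\mathcal{K}^+_{\geq x}$ is weakly contractible. Given a finite subposet of it, choose distinct points $a_1,\dots,a_n\in\omega$ that occur neither in $x$ nor in any member of the subposet. Write $z\cup a$ for the tuple obtained by adding $a_j$ to the $j$th entry of $z$, for every $j$. The inequalities
\[
z\leq z\cup a\geq x\cup a
\]
hold in $\mathcal{K}^+_{\geq x}$, and they contract the finite subposet to the point $x\cup a$. This proves the claim.

It follows that $\mathcal{K}^+\to\mathcal{K}$ is homotopy cofinal. Taking $x=(\emptyset,\dots,\emptyset)$, we also find that $\mathcal{K}^+$ is weakly contractible. Since $Z$ sends all maps of $\mathcal{K}^+$ to weak equivalences, $Z(z)\to\colim_{\mathcal{K}}Z$ is a weak equivalence for every $z\in\mathcal{K}^+$. For $n=1$, this is the second assertion. The first follows by choosing $z\in\mathcal{D}^+$ and using the two-out-of-three property.
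\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:resolve}]
The objects $R_c$ are flat by Lemma \ref{lem:flat}. They send injections between nonempty sets to weak equivalences, because $R_c(m)\to A_c$ is a weak equivalence for $m\neq\emptyset$. We also have $Y_R(\emptyset)=\one$. Both claims now follow from Lemma \ref{lem:disjoint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariance}]
Left Kan extension along $\Env(P)\to\Env(O)$ is a strong symmetric monoidal left Quillen functor $\varphi_!\colon\RMod_P\to\RMod_O$ under $\M$. It sends $y_P(S)$ to $y_O(S)$. Its right adjoint $\varphi^*$ is lax symmetric monoidal, so the adjunction lifts to $O$-algebras and to $P$-algebras. Put $A=\varphi^*U_O$, an $O$-algebra in $\RMod_P$. The unit $\eta\colon U_P\to A$ is a map of $P$-algebras. It is a weak equivalence, since its components are the maps $P(S;c)\to O(S;c)$.

We apply the preceding results to $\mathbf{E}=\RMod_P$. Choose a positive resolution $R\to\const A$ of $O$-algebras, and a positive resolution $R'\to\const U_P$ of $P$-algebras. Working cell by cell, we lift the composite $R'\to\const U_P\to\const A$ to a map of $P$-algebras $R'\to R$. Put $Y=Y_R$ and $Y'=Y_{R'}$. By Proposition \ref{prop:resolve}, $Y$ is a partial $O$-algebra in $\RMod_P$, and we have weak equivalences
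\begin{equation}\label{eq:first}
y_P\longleftarrow Y'\longrightarrow\res Y\qquad\text{in }\HAlg_P(\RMod_P).
\end{equation}
For the second map, we used that $\eta$ is a weak equivalence.

The morphism $Y\to A^{\circledast\bullet}$ and the counit $\varphi_!A\to U_O$ give a morphism
\begin{equation}\label{eq:second}
\varphi_!\circ Y\longrightarrow y_O\qquad\text{in }\HAlg_O(\RMod_O).
\end{equation}
It is a weak equivalence too. Indeed, by the triangle identity, the composite $\varphi_!Y'(c)\to\varphi_!Y(c)\to y_O(c)$ is the image of $Y'(c)\to y_P(c)$ under $\varphi_!$. Both this composite and its first factor are weak equivalences, because $\varphi_!$ is left Quillen.

Now define
\[
\Phi\colon\HAlg_P(\N)\to\HAlg_O(\N),\qquad\Phi(X)=\widehat{X}\circ Y.
\]
By Proposition \ref{prop:compose}, $\Phi$ preserves weak equivalences and sends strict algebras to partial ones. Applying $\widehat{X}$ to \eqref{eq:first} gives a natural zigzag of weak equivalences between $X$ and $\res\Phi(X)$. For $X\in\HAlg_O(\N)$, the uniqueness of extensions gives $\widehat{\res X}\cong\widehat{X}\circ\varphi_!$. So applying $\widehat{X}$ to \eqref{eq:second} gives a natural weak equivalence $\Phi(\res X)\to X$.
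\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:enriched}]
The two functors are homotopy equivalences by Theorems \ref{thm:strict} and \ref{thm:invariance}. A homotopy $O$-algebra $X$ is connected by a natural zigzag of weak equivalences to $\Phi(\St(\res X))$, which is partial.
\end{proof}

The last part of the next proof is the usual monadicity argument for rectification; compare \cite[\S4.5.4]{HA} and \cite[\S7]{PS18}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a $\Sigma$-cofibrant resolution $P\to O$ in $\M$.

\textit{Step 1: Reduction to the simplicial case.} Let $F\colon\M\to\M'$ be a Quillen equivalence in $\TSMMC$. Then $FP\to O$ is a $\Sigma$-cofibrant resolution in $\M'$. The functor $F$ and its right adjoint lift to a Quillen adjunction between $\Alg_P(\M)$ and $\Alg_{FP}(\M')$, computed on underlying objects. Cofibrant algebras have cofibrant underlying objects, and fibrant algebras have fibrant ones. Hence the lifted adjunction is a Quillen equivalence. By Theorem \ref{thm:enriched}, $F$ induces an equivalence
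\[
\HAlg_O(\M)\loc\to\HAlg_O(\M')\loc.
\]
The functor $\M\mapsto\Lambda_\M$, with values in arrows of $\infty$-categories, thus inverts Quillen equivalences. By Theorem \ref{thm:deloc}(1), it factors through $\PrSM$. Whether $\Lambda_\M$ is an equivalence therefore depends only on $\M_\infty$. By Theorem \ref{thm:deloc}(2), we may assume that $\M$ is simplicial.

\textit{Step 2: The forgetful functors.} The functor $\Lambda_\M$ commutes with the forgetful functors to $\M_\infty^C$. By \cite[Corollary 4.7.3.16]{HA}, it is an equivalence if the following conditions hold.
\begin{enumerate}
\item[(a)] Its source and target admit geometric realizations. Both forgetful functors preserve them, are conservative, and have left adjoints.
\item[(b)] It sends free objects to free objects.
\end{enumerate}
Condition (a) holds for $\Alg_O(\M_\infty)$ by \cite[\S\S3.1.3, 3.2.2 and 3.2.3]{HA}. By Theorem \ref{thm:enriched}, the source is equivalent over $\M_\infty^C$ to $\Alg_P(\M)\loc$. Here the forgetful functor is conservative. Its left adjoint sends a cofibrant family $V$ to the free algebra $P(V)$.

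To treat geometric realizations, give $s\M=\Fun(\Delta^\op,\M)$ the Reedy model structure and the objectwise tensor product. Its generators are the pushout-products of the maps $\partial\Delta^n\to\Delta^n$ with the generators of $\M$, so $s\M\in\TSMMC$. The realization functor $|-|\colon s\M\to\M$ is left Quillen. It is also strong symmetric monoidal: the diagonals of the simplices give a map $|Z\otimes Z'|\to|Z|\otimes|Z'|$, which is invertible for objects of the form $\Delta^n\cdot V$, and hence for all objects. We get a Quillen adjunction
\[
|-|\colon\Alg_P(s\M)\rightleftarrows\Alg_P(\M)\colon(-)^{\Delta^\bullet},
\]
computed on underlying objects. The localization of $\Alg_P(s\M)=\Fun(\Delta^\op,\Alg_P(\M))$ is $\Fun(\Delta^\op,\Alg_P(\M)\loc)$, by the dual of \cite[Theorem 7.9.8]{Cis19} applied to cofibrant algebras. The derived right adjoint is the constant diagram functor, so the derived unit is a colimit cocone. Since cofibrant algebras in $s\M$ have Reedy cofibrant underlying objects, the forgetful functor sends it to the derived unit of $s\M\rightleftarrows\M$. That is a colimit cocone for the same reason. This proves (a).

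\textit{Step 3: Free algebras.} Let $X$ be a homotopy $O$-algebra, and let $V\to(X(c))_c$ be a map in $\M_\infty^C$. The $\Aut(S)$-equivariant zigzags
\[
O(S;c)\otimes V^{\otimes S}\to O(S;c)\otimes\bigotimes_{s\in S}X(s)\xleftarrow{\ \simeq\ }O(S;c)\otimes X(S)\to X(c)
\]
define maps
\[
\theta_{X,c}\colon\coprod_{[S]}\bigl(O(S;c)\otimes V^{\otimes S}\bigr)_{h\Aut(S)}\to X(c)
\]
in $\M_\infty$, where $[S]$ runs over the isomorphism classes of colored sets. By construction, these are the maps induced by the algebra structure of $\Lambda_\M(X)$. So $\Lambda_\M(X)$ is free on $V$ if and only if all the $\theta_{X,c}$ are equivalences \cite[\S3.1.3]{HA}.

The same maps are defined for homotopy $P$-algebras. Their invertibility is unaffected by weak equivalences of homotopy algebras, and by restriction along $P\to O$. If $X$ is the free object of $\HAlg_O(\M)\loc$ on a cofibrant family $V$, then $\res X$ is equivalent under $V$ to the strict algebra $P(V)$. For that algebra, $\theta$ is the canonical map
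\[
\coprod_{[S]}\bigl(P(S;c)\otimes V^{\otimes S}\bigr)_{h\Aut(S)}\to\coprod_{[S]}P(S;c)\otimes_{\Aut(S)}V^{\otimes S}.
\]
It is an equivalence by Recollection \ref{rec:free}(2) and (3). This proves (b).
\end{proof}

\appendix

\section{Results on Segal enriched categories}\label{sec:segal}

This appendix carries Section \ref{sec:sigma} over to non-symmetric homotopy monoids and their many-object version.

\begin{defn}[cf.\ \cite{Bac10}]
A \textbf{Segal $\M$-category} $X$ consists of a set $Z$ of objects and the following data.
\begin{enumerate}
\item A cofibrant object $X(z)\in\M$ for each sequence $z\colon[n]\to Z$, where $n\geq0$.
\item Functorial maps $X(z)\to X(z\alpha)$, for the maps $\alpha\colon[m]\to[n]$ of $\Delta$ that preserve both endpoints.
\item Natural, coassociative and counital weak equivalences
\[
X(z_0,\dots,z_n)\to X(z_0,\dots,z_j)\otimes X(z_j,\dots,z_n),\qquad X(z_0)\to\one.
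\]
\end{enumerate}
A morphism consists of a map $g$ of object sets and compatible maps $X(z)\to X'(gz)$. It is a \textbf{weak equivalence} if $g$ is bijective and all these maps are weak equivalences.
\end{defn}

The case of one object is Leinster's homotopy monoid. The Segal $\M$-categories whose maps in (3) are invertible are the $\M$-enriched categories with cofibrant hom-objects.

\begin{thm}\label{thm:segal}
The inclusion of $\M$-enriched categories with cofibrant hom-objects into Segal $\M$-categories is a homotopy equivalence.
\end{thm}

\begin{proof}
Let $\mathbb{D}$ be the opposite of the category of endpoint-preserving maps in $\Delta$. Under concatenation, it is the free monoidal category on a monoid, namely $[1]$. Give $\mathbf{R}=\Fun(\mathbb{D}^\op,\M)$ the projective model structure and the non-symmetric Day convolution $\circledast$. Let $U$ be the monoid represented by $[1]$. Fix a trivial fibration of monoids $R\to U$, with $R$ cellular for the generating cofibrations.

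Let $X$ be a Segal $\M$-category with object set $Z$. For $z\colon[n]\to Z$ and $Q_1,\dots,Q_n\in\mathbf{R}$, put
\[
F_z(Q_1,\dots,Q_n)=\int^{k_1,\dots,k_n}Q_1(k_1)\otimes\cdots\otimes Q_n(k_n)\otimes\coprod_wX(w).
\]
Here $w$ runs over the sequences $[k_1+\cdots+k_n]\to Z$ with $w(k_1+\cdots+k_j)=z_j$ for $0\leq j\leq n$. As in Lemma \ref{lem:hat}, $F_z$ is left Quillen in each variable when the others are cofibrant. For cofibrant $Q_j$, the map
\begin{equation}\label{eq:planar}
F_z(Q_1,\dots,Q_n)\to F_{(z_0,z_1)}(Q_1)\otimes\cdots\otimes F_{(z_{n-1},z_n)}(Q_n)
\end{equation}
is a weak equivalence, since on representables it is a coproduct of structure maps of $X$.

Give $\M^{Z\times Z}$ the matrix product, whose monoids are the $\M$-categories with object set $Z$. Define $F\colon\mathbf{R}\to\M^{Z\times Z}$ by $F(Q)(a,b)=F_{(a,b)}(Q)$. Then $F(Q_1\circledast\cdots\circledast Q_n)(a,b)$ is the coproduct of the objects $F_z(Q_1,\dots,Q_n)$ with $z_0=a$ and $z_n=b$, naturally in the $Q_j$. By \eqref{eq:planar}, $F$ is a colax monoidal left Quillen functor whose structure maps are weak equivalences on cofibrant objects.

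Form the monoidal category $\G$ of Construction \ref{const:glue}, with $F$ in place of $\widehat{X}$. Let $(R,A,\chi)$ be the image of $R$ under the left adjoint of the projection from monoids in $\G$ to monoids in $\mathbf{R}$. As before, it is cellular. Attaching a cell $f$ to a monoid $B$ is a composite of pushouts of the maps $(B\otimes f)^{\pp n}\otimes B$ \cite[proof of Lemma 6.2]{SS00}, and this filtration does not use a symmetry. If $B$ is good, these maps are cofibrations between good objects. So the induction of Lemma \ref{lem:good} applies, now without group actions. It shows that $R$ and $A$ have cofibrant underlying objects, and that $\chi\colon F(R)\to A$ is a weak equivalence.

Put $X'(z)=F_z(R,\dots,R)$. The multiplication and unit of $R$ give the maps in (2), and the structure maps of $X$ give those in (3). By \eqref{eq:planar}, $X'$ is a Segal $\M$-category. Since $F_z(U,\dots,U)=X(z)$, we obtain weak equivalences
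\[
X\longleftarrow X'\longrightarrow A.
\]
As in Remark \ref{rem:L}, the second map is the universal map from $X'$ to an $\M$-enriched category. Hence the zigzag is natural in $X$, also when the object set varies. If $X$ is an enriched category, so is $X'$. Thus $X\mapsto A$ is a homotopy inverse of the inclusion.
\end{proof}

A Segal $\M$-category determines a category enriched in the homotopy category of $\M$, with hom-objects $X(a,b)$. A morphism is a \textbf{Dwyer--Kan equivalence} if it induces an equivalence of these enriched categories.

\begin{cor}
Suppose that $\M$ is left proper and satisfies the monoid axiom, and that its weak equivalences are closed under filtered colimits. Then the localization of Segal $\M$-categories at Dwyer--Kan equivalences is Gepner--Haugseng's $\infty$-category of $\M_\infty$-enriched $\infty$-categories \cite{GH15}.
\end{cor}

\begin{proof}
Under these hypotheses, the corresponding statement for $\M$-enriched categories is \cite[Theorem 5.8]{Hau15}. By functorial cofibrant replacement, we may restrict to those with cofibrant hom-objects. Dwyer--Kan equivalences contain the weak equivalences and have the two-out-of-three property. So the inclusion in Theorem \ref{thm:segal} is also a homotopy equivalence with respect to them.
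\end{proof}

\begin{thebibliography}{SaSch12}

\bibitem[Ara26a]{Ara26a} K.~Arakawa, \emph{On the equivalence of two approaches to multiplicative homotopy theories}, arXiv:2603.23018.

\bibitem[Ara26b]{Ara26b} K.~Arakawa, \emph{On the equivalence of Brantner's and Chu--Haugseng's approaches to enriched $\infty$-operads}, arXiv:2603.23019.

\bibitem[Bac10]{Bac10} H.~Bacard, \emph{Segal enriched categories I}, arXiv:1009.3673.

\bibitem[Bad02]{Bad02} B.~Badzioch, \emph{Algebraic theories in homotopy theory}, Ann. of Math. \textbf{155} (2002).

\bibitem[Bar10]{Bar10} C.~Barwick, \emph{On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. \textbf{12} (2010).

\bibitem[Ber07]{Ber07} J.~Bergner, \emph{Three models for the homotopy theory of homotopy theories}, Topology \textbf{46} (2007).

\bibitem[Cis19]{Cis19} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

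\bibitem[Fre09]{Fre09} B.~Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem[GH15]{GH15} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. \textbf{279} (2015).

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Hau15]{Hau15} R.~Haugseng, \emph{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[Kar09]{Kar09} M.~Karoubi, \emph{Cocha\^ines quasi-commutatives en topologie alg\'ebrique}, Pure Appl. Math. Q. \textbf{5} (2009).

\bibitem[KM95]{KM95} I.~Kriz and J.~P.~May, \emph{Operads, algebras, modules and motives}, Ast\'erisque \textbf{233} (1995).

\bibitem[Lei00]{Lei00} T.~Leinster, \emph{Homotopy algebras for operads}, arXiv:math/0002180.

\bibitem[LM23]{LM23} W.~Lowen and A.~Mertens, \emph{Enriched quasi-categories and the templicial homotopy coherent nerve}, arXiv:2302.02484.

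\bibitem[McC06]{McC06} J.~McClure, \emph{On the chain-level intersection pairing for PL manifolds}, Geom. Topol. \textbf{10} (2006).

\bibitem[NS17]{NS17} T.~Nikolaus and S.~Sagave, \emph{Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem[PRY26]{PRY26} D.~Petersen, V.~Roca i Lucio and S.~Yalin, \emph{Point-set models for homotopy coherent coalgebras}, arXiv:2601.03101.

\bibitem[PS18]{PS18} D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. \textbf{11} (2018).

\bibitem[RS17]{RS17} B.~Richter and B.~Shipley, \emph{An algebraic model for commutative $H\mathbb{Z}$-algebras}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem[SaSch12]{SaSch12} S.~Sagave and C.~Schlichtkrull, \emph{Diagram spaces and symmetric spectra}, Adv. Math. \textbf{231} (2012).

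\bibitem[SaSw21]{SaSw21} S.~Sagave and S.~Schwede, \emph{Homotopy invariance of convolution products}, Int. Math. Res. Not. (2021).

\bibitem[Seg74]{Seg74} G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974).

\bibitem[Spi01]{Spi01} M.~Spitzweck, \emph{Operads, algebras and modules in general model categories}, arXiv:math/0101102.

\bibitem[SS00]{SS00} S.~Schwede and B.~Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. \textbf{80} (2000).

\bibitem[SS03]{SS03} S.~Schwede and B.~Shipley, \emph{Equivalences of monoidal model categories}, Algebr. Geom. Topol. \textbf{3} (2003).

\bibitem[Wil10]{Wil10} S.~O.~Wilson, \emph{Rectifying partial algebras over operads of complexes}, Topology Appl. \textbf{157} (2010).

\bibitem[WY18]{WY18} D.~White and D.~Yau, \emph{Bousfield localization and algebras over colored operads}, Appl. Categ. Structures \textbf{26} (2018).

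\bibitem[WY19]{WY19} D.~White and D.~Yau, \emph{Homotopical adjoint lifting theorem}, Appl. Categ. Structures \textbf{27} (2019).

\end{thebibliography}

\end{document}
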